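# Time-uniform propagation of chaos at the Monte Carlo rate for extended ensemble Kalman–Bucy filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Moral, Kurtzmann and Tugaut proved that the extended ensemble Kalman–Bucy filter with $N$ particles approximates the extended Kalman–Bucy filter uniformly in time, at an unspecified rate $N^{-\beta}$. They assumed a strongly stable signal, an isotropic full sensor and a small initial covariance, and they conjectured that $\beta=1/2$. We prove this conjecture under weaker hypotheses and for every initial covariance. We extend the result to rank-deficient sensors and to unstable signals. For linear models we obtain the optimal time-uniform rate in every $L^q$, for the sample mean, the sample covariance and the particles, under detectability and stabilizability alone.

## 1. Introduction

### 1.1 The model

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_q$ for the $L^q$ norm and $\mathbb W_q$ for the Wasserstein distance. A prime denotes transposition. The signal $X_t\in\mathbb R^d$ and the observation $Y_t$ satisfy
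$$dX=A(X)\,dt+R^{1/2}dW,\qquad dY=BX\,dt+R_2^{1/2}dV,$$
where $R\ge0$, $R_2>0$, and $X_0$ and the Brownian motions $W,V$ are independent. Let $J=\partial A$. Throughout we assume
$$\|J(x)-J(y)\|\le\kappa|x-y|,\qquad \mathbb E\,e^{c|X_0|^2}<\infty\ \text{ for some }c>0 .$$
The proof in [1] uses such an exponential moment too; see §2.3 there. Put
$$H=R_2^{-1/2}B,\quad S=H'H,\quad s=\lambda_{\max}(S),\quad s_-=\lambda_{\min}(S),\quad r=\operatorname{tr}R,$$
$$\operatorname{Ric}(x,Q)=J(x)Q+QJ(x)'+R-QSQ,\qquad \Sigma(Q)=R+QSQ .$$

The extended Kalman–Bucy filter starts from the mean and covariance $(\hat X_0,P_0)$ of $X_0$ and solves
$$d\hat X=A(\hat X)\,dt+PB'R_2^{-1}(dY-B\hat X\,dt),\qquad \dot P=\operatorname{Ric}(\hat X,P).$$
Let $(\xi_0^i,W^i,V^i)_{i\le N}$ be independent copies of $(X_0,W,V)$. The ensemble filter of [1] is
$$d\xi^i=[A(m)+J(m)(\xi^i-m)]\,dt+R^{1/2}dW^i+pB'R_2^{-1}\big(dY-B\xi^i dt-R_2^{1/2}dV^i\big),$$
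$$m=\frac1N\sum_i\xi^i,\qquad p=\frac1{N-1}\sum_i(\xi^i-m)(\xi^i-m)' .$$
For linear $A$ this is the usual ensemble Kalman–Bucy filter with perturbed observations.

Let $\zeta^i$ solve the same equation with $(m,p)$ replaced by $(\hat X,P)$, and with $\zeta_0^i=\xi^i_0$. Given $Y$, the $\zeta^i$ are independent copies of the mean-field diffusion of [1]. We study
$$\mathcal E_t=|m_t-\hat X_t|+|p_t-P_t|+|\xi_t^1-\zeta_t^1| .$$

### 1.2 Previous results

**Nonlinear signals.** Assume $J+J'\le-\lambda I$ with $\lambda>0$, $S=sI$ with $s>0$, and $R>0$. Put $\lambda_S=\lambda/s$, $\lambda_R=\lambda/r$, $\lambda_K=\lambda/\kappa$ and
$$\lambda_{R,S}=\frac{\lambda_R\sqrt{\lambda_S}}{8e\,(1+2/(\lambda_R\lambda_S))},\qquad q_0=\min\big(e\lambda_{R,S},\tfrac12\sqrt{\lambda_S}\big).$$
Del Moral, Kurtzmann and Tugaut [1, §2.3] assume further that
$$\lambda_K\lambda_R>4,\qquad\lambda_{R,S}>1,\qquad q_0\ge2,\tag{1.1}$$
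and that $(\operatorname{tr}P_0)^2\le\frac{\lambda_S}{\lambda_R}\big(\frac12+\frac1{\lambda_R\lambda_S}\big)$. They prove that, for some $\beta\in(0,1/2]$ and large $N$,
$$\sup_{t\ge0}\mathbb W_{q_0}\big(\operatorname{Law}(m_t,p_t),\operatorname{Law}(\hat X_t,P_t)\big)\le CN^{-\beta}.\tag{1.2}$$
If $q_0\ge4$, they obtain the same bound for $\mathbb W_2(\operatorname{Law}\xi^1_t,\operatorname{Law}\zeta^1_t)$. They conjecture that $\beta=1/2$, and they expect that $S=sI$ can be relaxed.

To my knowledge (1.2) is still the best time-uniform result for this filter. The large-ensemble limits for other nonlinear ensemble filters in [9–13] hold on finite time horizons.

**Linear signals.** Del Moral and Tugaut [2] obtained the time-uniform rate $N^{-1/2}$ for contractive signals with $S=sI$. Bishop, Del Moral and coauthors developed covariance expansions [3] and treated unstable signals [4,5]. As their survey [6] explains, the theory for unstable signals uses controllability and, typically, full observation.

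In discrete time, Del Moral, Nasri and Rémillard [7] prove time-uniform bounds for the sample covariance and gain. Cheng, Sanz-Alonso and Waniorek [8] treat deterministic square-root filters for hyperbolic detectable systems without signal noise. I know of no earlier time-uniform $L^q$ rate for the sample mean of the perturbed-observation filter under detectability and stabilizability alone.

### 1.3 New results

Fix $q\ge2$. We work under either of two hypotheses. Neither restricts $P_0$, and both allow $S$ to be singular.

**(I) Contractive signal.** We have $J+J'\le-\lambda I$ with $\lambda>0$. With $\gamma=rs/\lambda^2$,
$$h:=1-\frac{r(s-s_-)}{4\lambda^2}>0,\qquad q\,\frac{\kappa^2r^2s}{\lambda^5}\Big(1+\frac{2\sqrt{\gamma+\gamma^2}}{h}\Big)^2<\frac{9}{512}\,h^3 .\tag{1.3}$$

**(II) Nearly linear signal, possibly unstable.** There is a matrix $F$ such that $(F,H)$ is detectable, $(F,R^{1/2})$ is stabilizable, and
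$$\sup_x\|J(x)-F\|+\kappa\le\omega_0 .$$
The constant $\omega_0=\omega_0(F,H,R,q)>0$ is fixed in Sections 2 and 6. Detectability and stabilizability mean that $F-K_1H$ and $F-R^{1/2}K_2$ are Hurwitz for some matrices $K_1,K_2$.

**Theorem 1.** Assume (I) or (II). There are $C,c,N_0>0$ such that the following hold for all $N\ge N_0$ and all $t\ge0$.

**(a)** There is an event $\Omega_{t,N}$ with
$$\mathbb P(\Omega_{t,N}^c)\le Ce^{-cN},\qquad\|\mathcal E_t1_{\Omega_{t,N}}\|_q\le CN^{-1/2}.$$
Moreover $\|p_t-P_t\|_q+\|\min(\mathcal E_t,1)\|_q\le CN^{-1/2}$.

**(b)** The full bound $\|\mathcal E_t\|_q\le CN^{-1/2}$ holds in each of these cases:

1. (I) holds and $S>0$.
2. (I) holds and $\langle x,A(x)\rangle\le C'-c'|x|^{2+c'}$ for some $C',c'>0$.
3. (I) holds and $A(x)-J(x)x$ is bounded.
4. (II) holds and $A(x)-Fx$ is a function of $Bx$.

The growth condition in case 2 holds for the cubic Langevin potential used as an example in [1].

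**Corollary 2 (the conjecture of [1]).** Assume $J+J'\le-\lambda I$, $S=sI>0$ and (1.1). For every $P_0$, for $q=\frac12\sqrt{\lambda_S}\ge q_0$ and for large $N$,
$$\sup_t\|\mathcal E_t\|_q\le CN^{-1/2}.$$
So both estimates of [1] hold with $\beta=1/2$, without the trace condition and without the condition $q_0\ge4$.

**Corollary 3 (linear models).** Let $A(x)=Fx$, with $(F,H)$ detectable and $(F,R^{1/2})$ stabilizable. For every $q$ and all $N\ge N_0(q)$,
$$\sup_t\|\mathcal E_t\|_q\le C_qN^{-1/2}.$$
If $R\ne0$, then for large $N$ and every $t\ge1$, the $\mathbb W_2$ distance between the laws of $(m_t,p_t)$ and $(\hat X_t,P_t)$ is at least $cN^{-1/2}$.

**Corollary 4 (accurate sensors).** Let $J$ be bounded and Lipschitz, with no stability or smallness assumption. Let $R>0$, let $B$ be injective, and let $R_2=\varrho^2R_2^0$ with $R_2^0>0$ fixed. For each $q$ and each sufficiently small $\varrho>0$, we have $\sup_t\|\mathcal E_t\|_q\le CN^{-1/2}$ for large $N$.

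The exponent $1/2$ in (1.2) is optimal whenever $P_0\neq0$, because $\hat X_0$ is deterministic and $\mathbb E|m_0-\hat X_0|^2=\operatorname{tr}P_0/N$.

Two restrictions remain. Nonlinear drifts still need a quantitative condition, (I) or (II). For a singular sensor and a drift outside cases 2–4, I prove only part (a).

**Method.** The proof in [1] balances a finite-time error against a forgetting estimate, which loses the exponent. We use instead a Lyapunov function for the synchronous coupling, weighted by an exponential of the error $X-\hat X$. It contracts while $p$ stays in a bounded set, and excursions from that set are exponentially rare. Moments during excursions are controlled by a regularized inverse of $p$, corrected by a small power of its determinant.

The inverse covariance is a classical Lyapunov function in Kalman filtering, and Majda and Tong [14] used it for ensembles. Lemma 7 uses a simple continuous-time form of the negative-drift principle of Pemantle and Rosenthal [15].

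Below, $C$ and $c$ are positive constants that may change from line to line. They may depend on the model and on $q$, but never on $N$ or $t$. The phrase "$N$ large" refers to a threshold independent of $t$.

## 2. Deterministic inequalities

Let $\mathcal J$ be the closed convex hull of $J(\mathbb R^d)$. For any $x,y$ we have $A(x)-A(y)=K(x-y)$, where $K\in\mathcal J$ is the average of $J$ over the segment from $y$ to $x$. For a smooth symmetric matrix function $M(Q)$ of $Q\ge0$, define
$$\mathcal D_M(x,K,Q)=M(Q)(K-QS)+(K-QS)'M(Q)+DM(Q)[\operatorname{Ric}(x,Q)] .$$

**Lemma 5.** Assume (I), or (II) with $\omega_0$ small. There exist

- matrices $G,\Pi>0$,
- constants $\alpha,c_1,c_2,\mu>0$, $\chi\ge1$ and $L>L_0\ge0$,
- a smooth function $M$ with $I\le M\le\chi^2I$, equal to $I$ outside a compact set,

with the following properties. Put $\tau(Q)=\operatorname{tr}(GQ)$ and $M_0=M_0(Q)=(Q+\Pi)^{-1}$. For all $x$, all $K\in\mathcal J$ and all $Q\ge0$,
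$$\tau(\operatorname{Ric}(x,Q))\le-\alpha(\tau(Q)-L_0)-c_1|QH'|^2,\tag{2.1}$$
$$\mathcal D_{M_0}(x,J(x),Q)\le-S-c_2M_0^2,\qquad\operatorname{tr}(M_0\operatorname{Ric}(x,Q))\le C-\operatorname{tr}(M_0\Sigma(Q)),\tag{2.2}$$
$$\mathcal D_M(x,K,Q)\le\big[-2\mu+C(1+|QH'|)1_{\tau(Q)>L}\big]M(Q).\tag{2.3}$$
Finally, put $\pi=\max\{|Q|:Q\ge0,\ \tau(Q)\le L\}$, $\sigma^2=\chi^2(r+s\pi^2)$ and $\phi=\sigma\sqrt s/\mu$. Then
$$\chi^3\kappa\pi\sqrt{qs}\,(1+\phi)<\tfrac38\mu^{3/2}.\tag{2.4}$$

*Proof.* Write $J=J(x)$. We have $DM_0[E]=-M_0EM_0$. Multiplying on both sides by $Q+\Pi$ and expanding verifies the identity
$$\mathcal D_{M_0}(x,J,Q)=-S-M_0\,(R-J\Pi-\Pi J'-\Pi S\Pi)\,M_0 .$$
Also $\operatorname{tr}(M_0\operatorname{Ric})=2\operatorname{tr}(JQM_0)+2\operatorname{tr}(M_0R)-\operatorname{tr}(M_0\Sigma)$, and $M_0\le\Pi^{-1}$. So (2.2) follows from
$$R-J\Pi-\Pi J'-\Pi S\Pi\ge c_2I,\qquad\operatorname{tr}(JQM_0)\le C.\tag{2.5}$$

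*Case (I).* Take $G=M=I$, $\chi=c_1=1$, $\alpha=\lambda$ and $L_0=r/\lambda$. This gives (2.1).

Take $\Pi=\vartheta I$ with $\vartheta>0$ and $\vartheta s\le\lambda/2$. The first part of (2.5) holds with $c_2=\vartheta\lambda/2$. The matrix $QM_0$ is symmetric and nonnegative, so $\operatorname{tr}(JQM_0)\le0$.

For $0\le U_1,U_2\le I$ we have the classical bound
$$U_1U_2+U_2U_1\ge(U_1+U_2)^2-(U_1+U_2)\ge-\tfrac14I .$$
Applied to multiples of $Q$ and $S-s_-I$, it gives $QS+SQ\ge-\frac14\|Q\|(s-s_-)I$. Together with $\|QS\|\le\sqrt s\,|QH'|$, this proves (2.3) with $2\mu=\lambda-L(s-s_-)/4$.

Here $\pi=L$. As $L\downarrow r/\lambda$, we have $\mu\to\lambda h/2$ and $\phi\to2\sqrt{\gamma+\gamma^2}/h$, and the square of (2.4) becomes (1.3). So any $L>L_0$ close enough to $L_0$ works.

*Case (II).* Let $G>0$ solve $G(F-K_1H)+(F-K_1H)'G=-2I$. If $2\omega_0\|G\|\le1$, then
$$\tau(\operatorname{Ric})\le-\operatorname{tr}Q+2|GK_1|\,|QH'|+\operatorname{tr}(GR)-\lambda_{\min}(G)|QH'|^2 .$$
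Young's inequality gives (2.1).

Let $\Pi_1>0$ solve $(F-R^{1/2}K_2)\Pi_1+\Pi_1(F-R^{1/2}K_2)'=-3I$. If $2\omega_0\|\Pi_1\|\le1$, then
$$J\Pi_1+\Pi_1J'\le-I+\|K_2\Pi_1\|^2R .$$
For small $\vartheta>0$, the matrix $\Pi=\vartheta\Pi_1$ therefore satisfies the first part of (2.5) with $c_2=\vartheta/2$. The second part holds because $J$ and $QM_0=I-\Pi M_0$ are bounded.

Take $L=L_0+1$. Choose $C_1$ with $C_1M_0\ge I$ on the compact set $\{\tau\le L+2\}$. Using a smooth cutoff, let $M$ be a convex combination of $C_1M_0$ and $I$ that equals $C_1M_0$ on $\{\tau\le L+1\}$ and $I$ on $\{\tau\ge L+2\}$.

Since $\|K-J\|\le2\omega_0$, we have $\mathcal D_{M_0}(x,K,Q)\le-c_2M_0^2+4\omega_0\|M_0\|I$. For small $\omega_0$ this gives (2.3) on $\{\tau\le L\}$. Elsewhere (2.3) follows from the boundedness of $\mathcal J$ and the compact support of $DM$.

The constants $c_2,\mu,\chi,\pi$ depend only on $(F,H,R)$. Decreasing $\omega_0$ gives (2.4). ∎

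From now on $s$ is used only as an upper bound for $\|S\|$. If $S=0$, we replace $s$ by a positive number small enough that (2.4) still holds. We also fix $L_1\in(L_0,L)$.

## 3. The ensemble equations and the sample covariance

For an Itô process $Z$, let $\mathsf LZ$ be its drift and $\Gamma Z$ the time derivative of its quadratic variation, summed over coordinates.

We use the following form of Gronwall's lemma. Let $I_u=1_{E_0}1_{u<T_*}$, where the event $E_0$ is known at time $t_1$ and $T_*\ge t_1$ is a stopping time. Suppose $Z,\Xi\ge0$, and $\mathsf LZ_u\le k(u)Z_u+\Xi_u$ whenever $I_u=1$, with $k$ deterministic and bounded. Then
$$\mathbb E[Z_tI_t]\le e^{\int_{t_1}^tk}\,\mathbb E[Z_{t_1}I_{t_1}]+\int_{t_1}^te^{\int_u^tk}\,\mathbb E[\Xi_uI_u]\,du .\tag{G}$$
To prove it, stop $I_{t_1}e^{-\int_{t_1}^uk}Z_u$ at $T_*$, localize, and apply Fatou's lemma.

Put
$$\epsilon=(N-1)^{-1/2},\quad a^i=\xi^i-m,\quad dw^i=R^{1/2}dW^i-pH'dV^i,\quad\bar w=\frac1N\sum_iw^i .$$
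The $w^i$ are mutually orthogonal, each with covariance rate $\Sigma(p)$. As in [1,2], Itô's formula gives
$$dm=[A(m)+pS(X-m)]\,dt+pH'dV+d\bar w,\tag{3.1}$$
$$da^i=(J(m)-pS)a^i\,dt+dw^i-d\bar w,\tag{3.2}$$
$$dp=\operatorname{Ric}(m,p)\,dt+d\mathcal M,\qquad d\mathcal M=\epsilon^2\sum_i\big(dw^i\,a^{i\prime}+a^i\,dw^{i\prime}\big).\tag{3.3}$$

Since $\sum_ia^i=0$, the martingales $\mathcal M$ and $\bar w$ are orthogonal. Both are orthogonal to $(V,W)$. For symmetric $E$, the differential $\operatorname{tr}(E\,d\mathcal M)$ has quadratic variation rate $4\epsilon^2\operatorname{tr}(EpE\Sigma(p))$. Writing $\tau=\tau_t=\tau(p_t)$, we obtain
$$\mathsf L\tau\le-\alpha(\tau-L_0)-c_1|pH'|^2,\qquad\Gamma\tau\le4\epsilon^2\|G\|\,\tau\,(r+|pH'|^2).\tag{3.4}$$

The system does not explode. Its coefficients are locally Lipschitz, and $X$ is global because $J+J'\le CI$. The bound $\mathsf L\tau\le C$ keeps $p$, and hence the $a^i$, locally bounded. While $p$ is bounded, $\mathsf L|m-X|^2\le C(1+|m-X|^2)$. The same reasoning applies to $(\hat X,P)$.

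We record one more computation. Suppose
$$dz=(K_t-pS)z\,dt+f\,dt+d\mathcal N,\tag{3.5}$$
where $K_t\in\mathcal J$ and $\mathcal N$ is a continuous local martingale. Let $v=z'M(p)z$. The derivatives of $M$ have compact support, and $\Gamma\mathcal M\le C\epsilon^2$ on that support. So Itô's formula and (2.3) give
$$\begin{aligned}\mathsf Lv&\le\big[-2\mu+C\epsilon^2+C(1+|pH'|)1_{\tau>L}\big]v+C|f|\sqrt v+C\,\Gamma\mathcal N,\\ \Gamma v&\le Cv\,\Gamma\mathcal N+C\epsilon^2v^2 .\end{aligned}\tag{3.6}$$
Here the covariation of $M(p)$ and $z$ contributes at most $C\epsilon\sqrt{v\,\Gamma\mathcal N}\le C\epsilon^2v+C\,\Gamma\mathcal N$.

Call a process $\Xi$, which may depend on $N$, *tame* if for each $j$ there is $N_j$ with $\sup_{N\ge N_j}\sup_t\|\Xi_t\|_j<\infty$. Sums and products of tame processes are tame.

**Lemma 6.** The process $\tau$ is tame. There are $t_0,c_4>0$ and a bounded deterministic function $\bar\ell$, all independent of $N$, such that $\bar\ell(t)\le L$ for $t\ge t_0$ and $\tau(P_t)\le\bar\ell(t)$ for all $t$. For $N$ large and all $u,T\ge0$,
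$$\mathbb P\big(\tau_t\ge\bar\ell(t)\text{ for some }t\in[u,u+T]\big)\le C(1+T)e^{-c_4N}.\tag{3.7}$$

*Proof.* We have $(N-1)\operatorname{tr}p_0\le\sum_i|\xi_0^i|^2$ and $\mathbb E\exp(c\sum_i|\xi^i_0|^2)\le C^N$. The inequality $x^N\le N^Ne^x$ then gives $\|\tau_0\|_N\le C_0$, with $C_0$ independent of $N$.

Let $k=\lfloor c_3N\rfloor$ with $c_3\in(0,1)$ small. Then $(k-1)\epsilon^2\le c_3$, and (3.4) gives
$$\mathsf L\tau^k\le k\tau^{k-1}\big[\mathsf L\tau+2c_3\|G\|(r+|pH'|^2)\big]\le-\alpha k\tau^{k-1}(\tau-L_1).$$
Put $\ell(t)=L_1+C_0e^{-\alpha t}$, $x=\tau/\ell$ and $Z=x^k$. By the last display and the convexity of $x^k$,
$$\mathsf LZ\le\frac{\alpha L_1}{\ell}\,kx^{k-1}(1-x)\le\frac{\alpha L_1}{\ell}(1-Z).$$
Since $\mathbb EZ_0\le1$, (G) gives $\mathbb EZ_t\le1$ for all $t$. Hence $\tau$ is tame.

Choose $\rho>1$ with $\rho L_1<L$, and put $\bar\ell=\rho\ell$. On $[u,u+T]$ the process $Z_t+\alpha(u+T-t)$ is a nonnegative supermartingale. By the maximal inequality, the probability in (3.7) is at most $(1+\alpha T)\rho^{-k}$.

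Finally $\tau(P_0)=\mathbb E\tau_0\le C_0$, so (2.1) gives $\tau(P_t)\le\ell(t)$. ∎

## 4. Two a priori bounds

**Lemma 7.** For $N$ large, $\sup_t\mathbb E\log(1+|m_t-X_t|)\le C$.

*Proof.* The process $z=m-X$ satisfies (3.5) with $f=0$ and
$$d\mathcal N=pH'dV-R^{1/2}dW+d\bar w,\qquad\Gamma\mathcal N\le2(r+|pH'|^2).$$
By (3.6), for $N$ large,
$$\mathsf L\log(1+v)\le-\mu+\frac C{1+v}1_{\tau\le L}+C(1+|pH'|^2)1_{\tau>L}.$$
Let $\psi$ be nondecreasing and $C^2$, with $\psi=0$ on $[0,L_1]$ and $\psi'=1$ on $[L,\infty)$. By (3.4),
$$\mathsf L\psi(\tau)\le C\epsilon^2-c(1+|pH'|^2)1_{\tau>L}.$$

Put $\Phi=\log(1+v)+k_0\psi(\tau)$. Choose $k_0$ large and then $N$ large. On $\{\tau\le L\}$, a large value of $\Phi$ forces a large value of $v$. So there is a constant $\Phi_*$ such that $\mathsf L\Phi\le-\mu/2$ whenever $\Phi\ge\Phi_*$. By (3.4) and (3.6), $\Gamma\Phi\le C(1+\tau)^3$, which is tame.

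Let $\Phi^\circ$ be the martingale part of $\Phi$. Considering the last time before $t$ at which $\Phi\le\Phi_*$, or time $0$ if there is none, gives the pathwise bound
$$\Phi_t\le\Phi_0+\Phi_*+\sup_{u\le t}\big\{\Phi^\circ_t-\Phi^\circ_u-\tfrac\mu2(t-u)\big\}.$$
The Burkholder–Davis–Gundy inequality gives $\mathbb E\sup_{(t-j)_+\le u\le t}|\Phi^\circ_t-\Phi^\circ_u|^6\le Cj^3$. Split the supremum according to $t-u\in[j-1,j]$. The probability that it exceeds $x\ge1$ is at most
$$\sum_{j\ge1}\frac{Cj^3}{(x+\mu(j-1)/2)^6}\le\frac C{x^2}.$$
Since $\mathbb E\Phi_0\le C$, we conclude that $\sup_t\mathbb E\Phi_t\le C$. ∎

Now put
$$\eta=X-\hat X,\qquad\bar a=\zeta^1-\hat X,\qquad g=\Big(\frac{\sigma^2}{2\mu}+\eta'M(P)\eta\Big)^{1/2}\ge|\eta| .$$

**Lemma 8.** For $t\ge t_0$,
$$\mathsf Lg\le-\mu g+\sigma\sqrt{2\mu},\qquad\Gamma g\le\sigma^2 .\tag{4.1}$$
For $t<t_0$ we have $\mathsf Lg\le Cg$ and $\Gamma g\le C$. For every $\theta>0$,
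$$\sup_t\mathbb E\big[e^{\theta g_t}+e^{\theta|\bar a_t|}\big]<\infty .$$

*Proof.* We have $d\eta=(K_t-PS)\eta\,dt+R^{1/2}dW-PH'dV$ with $K_t\in\mathcal J$. For $t\ge t_0$, Lemma 6 gives $\tau(P)\le L$, so $\operatorname{tr}(M(P)\Sigma(P))\le\sigma^2$. By (2.3),
$$\mathsf L(g^2)\le-2\mu g^2+2\sigma^2,\qquad\Gamma(g^2)\le4\sigma^2g^2 .$$
Since $\mathsf Lg\le\mathsf L(g^2)/(2g)$ and $g\ge\sigma/\sqrt{2\mu}$, this gives (4.1). The bounds for $t<t_0$ follow in the same way, because $P$ is bounded.

Let
$$\theta_t=\theta\exp\big(k_1(t_0-t)_+\big).\tag{4.2}$$
If $k_1$ is large, then at all times $\mathsf Le^{\theta_tg}\le(C-cg)e^{\theta_tg}\le C'-e^{\theta_tg}$. The variable $g_0$ has all exponential moments, so (G) gives the bound for $g$.

The same proof applies to $\bar a$, since
$$d\bar a=(J(\hat X)-PS)\bar a\,dt+R^{1/2}dW^1-PH'dV^1.\qquad∎$$

## 5. Proof of Theorem 1(a)

Put $\delta=m-\hat X$, $\Delta=p-P$ and $E=J(m)-J(\hat X)$, so that $\|E\|\le\kappa|\delta|$. By (3.1) and (3.3), for some $K_t\in\mathcal J$,
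$$d\delta=[(K_t-pS)\delta+\Delta S\eta]\,dt+\Delta H'dV+d\bar w,\tag{5.1}$$
$$d\Delta=[(J(m)-pS)\Delta+\Delta(J(m)-PS)'+EP+PE']\,dt+d\mathcal M.\tag{5.2}$$

### Step 1. A weighted Lyapunov function

Define $x,y\ge0$ by
$$x^2=\delta'M(p)\delta,\qquad y^2=\operatorname{tr}\big(\Delta M(p)\Delta M(P)\big).$$
Then $|\delta|\le x\le\chi|\delta|$ and $|\Delta|\le y\le\chi^2|\Delta|$. Choose
$$n=\frac q2,\qquad\nu=\frac{\sqrt{\mu/q}}{1+\phi},\qquad b=\frac{\chi^2s}{\nu^2},\qquad\theta=\frac{n\nu\sqrt s}{\mu}.$$
With $\theta_t$ as in (4.2), set
$$U=\epsilon^2+x^2+by^2,\qquad Z=U^ne^{\theta_tg}.$$
We claim that, for $k_1$ and $N$ large,
$$\mathsf LZ\le(-c+C1_{t<t_0})Z+C\epsilon^qe^{\theta_tg}\qquad\text{whenever }\tau_t\le\bar\ell(t).\tag{5.3}$$

First let $t\ge t_0$, so that $\tau(p)\le L$ and $\tau(P)\le L$. Let $\mathsf L_0$ and $\Gamma_0$ denote the terms of Itô's formula that remain when the ensemble martingales $\bar w$ and $\mathcal M$ are left out. By (5.1) and (2.3),
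$$\begin{aligned}\mathsf L_0x^2&=\delta'\mathcal D_M(m,K_t,p)\delta+2\delta'M(p)\Delta S\eta+|M(p)^{1/2}\Delta H'|^2\\&\le-2\mu x^2+2\chi s\,g\,xy+\chi^2sy^2 .\end{aligned}$$
By (5.2) and (2.3),
$$\begin{aligned}\mathsf L_0y^2={}&\operatorname{tr}\big(\Delta\,\mathcal D_M(m,J(m),p)\,\Delta M(P)\big)+\operatorname{tr}\big(\Delta M(p)\Delta\,\mathcal D_M(\hat X,J(m),P)\big)\\&+2\operatorname{tr}\big(\Delta M(p)(EP+PE')M(P)\big)\\ \le{}&-4\mu y^2+4\chi^2\kappa\pi\,xy .\end{aligned}$$
We have $2xy\le U/\sqrt b$ and $\chi^2s=\nu^2b\le2\mu b$. Therefore
$$\mathsf L_0U\le\Big[-2\mu+\nu\sqrt s\,g+\frac{2\chi^3\kappa\pi\sqrt s}{\nu}\Big]U+2\mu\epsilon^2,$$
$$\Gamma_0U=4|H\Delta M(p)\delta|^2\le4\chi^2s\,x^2y^2\le\nu^2U^2 .$$

Now restore the ensemble martingales. View $U$ as a function of $(\delta,\Delta,P)$, with $p=P+\Delta$. Its gradient in $(\delta,\Delta)$ is bounded by $C(\sqrt U+U)$, and its Hessian by $C(1+U)$. Since $p$ is bounded, $\Gamma\bar w+\Gamma\mathcal M\le C\epsilon^2$. Orthogonality to $(V,W)$ then gives
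$$\mathsf LU\le\mathsf L_0U+C\epsilon^2(1+U),\qquad\Gamma U\le\nu^2U^2+C\epsilon^2U(1+U).$$
It also shows that the covariation rate of $U$ and $g$ is at most $\sqrt{\Gamma_0U\,\Gamma g}\le\nu\sigma U$. With (4.1), Itô's formula gives
$$\frac{\mathsf LZ}Z\le n\Big[-2\mu+\nu\sqrt s\,g+\frac{2\chi^3\kappa\pi\sqrt s}\nu\Big]+\theta\big(\sigma\sqrt{2\mu}-\mu g\big)+\frac{(n\nu+\theta\sigma)^2}2+C\epsilon^2\Big(1+\frac1U\Big).$$
By the choice of $\theta$, the terms in $g$ cancel and $\theta\sigma=n\nu\phi$. Hence
$$\frac{\mathsf LZ}Z\le n\Big[-2\mu+\frac{2\chi^3\kappa\pi\sqrt s}\nu+\nu\phi\sqrt{2\mu}+\frac n2\nu^2(1+\phi)^2\Big]+C\epsilon^2\Big(1+\frac1U\Big).$$

In the bracket, the second term is strictly less than $3\mu/4$ by (2.4). The third is at most $\mu\sqrt{2/q}\le\mu$, and the fourth equals $\mu/4$. So the bracket is a negative constant. For any $c>0$, Young's inequality gives $\epsilon^2U^{n-1}\le cU^n+C\epsilon^{q}$. This proves (5.3) for $t\ge t_0$.

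For $t<t_0$, the matrices $p$ and $P$ still lie in a fixed compact set. The same computation, with $\epsilon^2\le U$, gives $\mathsf LU\le C(1+g)U$ and $\Gamma U\le CU^2$. Thus
$$\mathsf LZ/Z\le C(1+g)+\theta_t(C-k_1)g+C(1+\theta_t)^2,$$
with $C$ independent of $k_1$. Since $\theta_t\ge\theta>0$, the total coefficient of $g$ is negative for large $k_1$. This proves (5.3).

### Step 2. An exponentially long window

Fix $t$ and let $T=e^{c_4N/2}$. Define a starting time $t_1$, a size $D$ and an event $E_0$ as follows.

- If $t\le T+t_0$, let $t_1=0$ and $D=\epsilon$, and let $E_0$ be the whole space.
- Otherwise let $t_1=t-T$, $D=e^{\sqrt T}$ and $E_0=\{|m_{t_1}-X_{t_1}|\le D\}$.

In both cases, for every fixed $c>0$,
$$De^{-c(t-t_1)}\le C\epsilon.\tag{5.4}$$
Let $T_*=\inf\{u\ge t_1:\tau_u\ge\bar\ell(u)\}$ and $I_u=1_{E_0}1_{u<T_*}$, and put $\Omega_{t,N}=\{I_t=1\}$. By (3.7), Lemma 7 and Markov's inequality,
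$$\mathbb P(\Omega_{t,N}^c)\le C(1+T+t_0)e^{-c_4N}+CT^{-1/2}\le Ce^{-cN}.$$

We next check that $\mathbb E[Z_{t_1}I_{t_1}]\le CD^q$. If $t_1=0$, the Marcinkiewicz–Zygmund inequality shows that $\delta_0$ and $\Delta_0$ are $O(\epsilon)$ in every $L^j$, and Hölder's inequality applies. If $t_1>0$, then $U_{t_1}\le C(D^2+g_{t_1}^2)$ on $\{I_{t_1}=1\}$, and Lemma 8 applies.

Put $\mathcal R=\epsilon+|\delta|+|\Delta|$, so that $\mathcal R^q\le CZ$. By (5.3), (G) and Lemma 8,
$$\|\mathcal R_uI_u\|_q\le C\epsilon+CDe^{-c(u-t_1)},\qquad t_1\le u\le t.\tag{5.5}$$
With (5.4) this gives $\|\mathcal R_tI_t\|_q\le C\epsilon$.

The inequality (2.4) is strict, so it also holds with some $q'>q$ in place of $q$. The process $I_u$ is unchanged by this replacement. Hence (5.5) also holds in $L^{q'}$.

### Step 3. The particles

We have $\xi^1-\zeta^1=\delta+z$ with $z=a^1-\bar a$. By (3.2), $z$ satisfies (3.5) with
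$$K_u=J(m_u),\qquad f=(E-\Delta S)\bar a,\qquad d\mathcal N=-\Delta H'dV^1-d\bar w .$$
When $I_u=1$, we have $|f|+\sqrt{\Gamma\mathcal N}\le C\mathcal R(1+|\bar a|)$. Let $v=z'M(p)z$. By (3.6) and Young's inequality, when $I_u=1$ and $N$ is large,
$$\mathsf L(\epsilon^2+v)^n\le(-c+C1_{u<t_0})(\epsilon^2+v)^n+C\mathcal R^q(1+|\bar a|)^q .$$
Hölder's inequality, Lemma 8 and (5.5) in $L^{q'}$ give
$$\mathbb E\big[\mathcal R_u^q(1+|\bar a_u|)^qI_u\big]\le C\epsilon^q+CD^qe^{-c(u-t_1)} .$$
Also $\|z_{t_1}I_{t_1}\|_q\le CD$. Indeed $z_0=-\delta_0$, and if $t_1>0$ we use $|a^1|^2\le(N-1)\operatorname{tr}p$ and $\sqrt N\le CD$.

Now (G) and (5.4) give $\|z_tI_t\|_q\le C\epsilon$. Therefore $\|\mathcal E_t1_{\Omega_{t,N}}\|_q\le C\epsilon$.

Finally, $\Delta$ and $\min(\mathcal E_t,1)$ are tame. By the Cauchy–Schwarz inequality, their $L^q$ norms on $\Omega_{t,N}^c$ are exponentially small in $N$. This proves (a). ∎

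## 6. Proof of Theorem 1(b)

It suffices to show that $m-X$ is tame. Lemmas 6 and 8, with $|a^1|^2\le(N-1)\operatorname{tr}p$, then give $\|\mathcal E_t\|_{2q}\le C\sqrt N$. Hence
$$\|\mathcal E_t1_{\Omega_{t,N}^c}\|_q\le C\sqrt N\,e^{-cN},$$
and (b) follows from (a).

In this section $M_0=M_0(p)$ and $\Sigma=\Sigma(p)$. Put
$$\Theta=\operatorname{tr}(M_0\Sigma),\qquad\Lambda=1+\frac{|pH'|^2}{1+\tau}.$$
Since $M_0\ge cI/(1+\tau)$, we have $\Lambda\le C(1+\Theta)$.

**Lemma 9.** Let $v\ge0$ be an Itô process such that every moment of $v_0$ is bounded uniformly in $N$. Suppose that, for a tame $\Xi\ge0$,
$$\mathsf Lv\le\big[-c+C\Lambda1_{\tau>L}+C\epsilon^2(1+\Theta)\big]v+\Xi,\qquad\Gamma v\le C\epsilon^2(1+\Theta)v^2+\Xi v.\tag{6.1}$$
Then $v$ is tame.

*Proof.* We use two correctors. Let $\psi$ be nondecreasing and $C^2$, with $\psi=0$ on $[0,L_1]$ and $\psi'(x)=1/(1+x)$ on $[L,\infty)$. By (3.4) and the concavity of $\psi$ on $[L,\infty)$,
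$$\mathsf L\psi(\tau)\le C\epsilon^2-c\Lambda1_{\tau>L},\qquad\Gamma\psi(\tau)\le C\epsilon^2\Lambda .$$
Let $\Upsilon=\log\det(p+\Pi)-\log\det\Pi\ge0$. By the concavity of $\log\det$, by (2.2), and because $M_0pM_0\le M_0$,
$$\mathsf L\Upsilon\le C-\Theta,\qquad\Gamma\Upsilon=4\epsilon^2\operatorname{tr}(M_0pM_0\Sigma)\le4\epsilon^2\Theta .$$

Fix $j\ge1$ and put $\Phi=j\log(1+v)+k_0\psi(\tau)+\epsilon\Upsilon$. Then
$$\mathsf L\Phi+\tfrac12\Gamma\Phi\le-jc+C_j\frac{1+\Xi}{1+v}+(Cj-ck_0)\Lambda1_{\tau>L}+\epsilon(C-\Theta)+C_{j,k_0}\epsilon^2(1+\Theta).$$
Choose $k_0$ so that $ck_0\ge Cj$. For $N$ large, $-\epsilon\Theta$ absorbs $C_{j,k_0}\epsilon^2\Theta$. The right side is then at most $-jc/2+C_j(1+\Xi)/(1+v)$.

Write $e^\Phi=(1+v)^j\Psi$, where $1\le\Psi\le C(1+\tau)^{k_0+d}$. Young's inequality gives
$$\mathsf Le^\Phi\le-\frac{jc}4e^\Phi+C(1+\Xi)^j\Psi .$$
The last term is tame. By (G), $\sup_t\mathbb E(1+v_t)^j\le C$ for $N$ large. ∎

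We now verify (6.1) in the four cases. Under (I) we have $\langle x,A(x)\rangle\le C-c|x|^2$, so $X$ is tame. In that situation it is enough to show that $m$ is tame.

**Case 1.** Take $z=m-X$, with $\mathcal N$ as in Lemma 7, and $v=|z|^2$. Since $S>0$, we have $|pH'|\ge c\tau$. Hence $1+|pH'|\le C\Lambda$ on $\{\tau>L\}$. So (3.6), with $M=I$, gives (6.1) with $\Xi=C(1+\tau)^2$.

**Case 2.** Take $v=|m|^2$. By (3.1),
$$\mathsf Lv\le-2c'|m|^{2+c'}+C\tau|m|(|m|+|X|)+C(1+\tau)^2,\qquad\Gamma v\le C(1+\tau)^2v .$$
By Young's inequality, $\mathsf Lv\le-v+\Xi$ with $\Xi$ a polynomial in $\tau$ and $|X|$. So (6.1) holds.

**Cases 3 and 4.** Take $z=m$ in case 3 and $z=m-X$ in case 4. In both cases
$$dz=(J(m)-pS)z\,dt+f\,dt+d\mathcal N,$$
where $\Gamma\mathcal N\le C(1+\tau)^2$. The martingale $\mathcal N$ is built from $V$, $W$ and $\bar w$, so it is orthogonal to $\mathcal M$.

In case 3, $f=A(m)-J(m)m+pSX$, which is tame.

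In case 4, $f=(K_t-J(m))z$ with $K_t\in\mathcal J$. All matrices in $\mathcal J$ agree with $F$ on $\ker H=\ker B$. Hence $|f|\le C_H\omega_0|Hz|$, with $C_H$ depending only on $H$. Our last requirement on $\omega_0$ is $2C_H^2\omega_0^2\le c_2$.

In both cases, therefore, $\frac2{c_2}|f|^2-|Hz|^2$ is bounded above by a tame process.

Put $v=z'M_0z$ and $y=M_0z$. Then
$$y'py\le v,\qquad y'\Sigma y\le\Theta v,\qquad\operatorname{tr}(pM_0)\le d,\qquad\frac{cv}{1+\tau}\le|y|^2\le Cv .$$
The second-order term in Itô's formula for $M_0(p)$ is $M_0\,d\mathcal M\,M_0\,d\mathcal M\,M_0$. It contributes $|M_0^{1/2}d\mathcal M\,y|^2$ to $dv$. By (3.3),
$$d\mathcal M\,y=\epsilon^2\sum_i\big[(a^{i\prime}y)\,dw^i+(y'dw^i)\,a^i\big].$$
So the rate of this contribution is at most
$$2\epsilon^2\big[\Theta\,y'py+\operatorname{tr}(pM_0)\,y'\Sigma y\big]\le2(d+1)\epsilon^2\Theta v .$$
Using (2.2) and $2y'f\le\frac{c_2}2|y|^2+\frac2{c_2}|f|^2$, we obtain
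$$\begin{aligned}\mathsf Lv&\le-|Hz|^2-c_2|y|^2+2y'f+C\,\Gamma\mathcal N+2(d+1)\epsilon^2\Theta v\\&\le-\frac{cv}{1+\tau}+2(d+1)\epsilon^2\Theta v+\Xi,\end{aligned}$$
with $\Xi$ tame. Likewise,
$$\Gamma v\le4\epsilon^2(y'py)(y'\Sigma y)+4|y|^2\,\Gamma\mathcal N\le4\epsilon^2\Theta v^2+C(1+\tau)^2v .$$
Since $-\frac1{1+\tau}\le-\frac1{1+L}+\Lambda1_{\tau>L}$, this is (6.1). Theorem 1 is proved. ∎

## 7. Proofs of the corollaries

**Corollary 2.** Here $s_-=s$, so $h=1$. Condition (1.1) gives $\lambda_S\ge16$ and $\lambda_R\sqrt{\lambda_S}>8e$. Therefore
$$\gamma=\frac1{\lambda_R\lambda_S}<\frac1{32e},\qquad\text{and so}\qquad 2\sqrt{\gamma+\gamma^2}<\frac12 .$$
With $q=\frac12\sqrt{\lambda_S}\ge2$,
$$q\,\frac{\kappa^2r^2s}{\lambda^5}=\frac{q}{(\lambda_K\lambda_R)^2\lambda_S}\le\frac1{32\sqrt{\lambda_S}}\le\frac1{128}.$$
The left side of the second inequality in (1.3) is thus less than $\frac1{128}\cdot\frac94=\frac9{512}$. So (I) holds, and case 1 of Theorem 1(b) applies. The Wasserstein bounds follow because the processes are defined on one probability space. ∎

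**Corollary 3.** Here $J=F$ and $\kappa=0$, so (II) holds for every $q$. Case 4 gives the upper bound.

For the lower bound, $P_t$ is deterministic, so the squared Wasserstein distance is at least $\mathbb E|\Delta_t|^2$. By (3.3),
$$\Gamma\mathcal M=2\epsilon^2\big[\operatorname{tr}p\,\operatorname{tr}\Sigma(p)+\operatorname{tr}(p\Sigma(p))\big]\ge2\epsilon^2r\operatorname{tr}p .$$
As $P$ is bounded and $p$ is tame, (5.2) gives
$$\frac d{dt}\mathbb E|\Delta|^2\ge-C\,\mathbb E|\Delta|^2-C\,\mathbb E|\Delta|^3+2\epsilon^2r\,\mathbb E\operatorname{tr}p .$$
Also $\frac d{dt}\operatorname{tr}P\ge r-C\operatorname{tr}P$, so $\operatorname{tr}P_t\ge c$ for $t\ge\frac12$. The upper bound gives $\mathbb E|\Delta|^3\le C\epsilon^3$ and $\mathbb E\operatorname{tr}p\ge\operatorname{tr}P-C\epsilon$. For $N$ large and $t\ge\frac12$ it follows that
$$\frac d{dt}\mathbb E|\Delta|^2\ge-C\,\mathbb E|\Delta|^2+c\epsilon^2 .$$
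Hence $\mathbb E|\Delta_t|^2\ge c\epsilon^2$ for all $t\ge1$. ∎

**Corollary 4.** Replace each state variable $Z_t\in\{X_t,\hat X_t,\xi^i_t,\zeta^i_t\}$ by $\varrho^{-1/2}Z_{\varrho t}$. Replace $(p_t,P_t)$ by $\varrho^{-1}(p_{\varrho t},P_{\varrho t})$, and $Y_t$ by $\varrho^{-3/2}Y_{\varrho t}$.

By Brownian scaling, the new processes solve the same equations with matrices $(R,B,R_2^0)$ and drift $\varrho^{1/2}A(\varrho^{1/2}x)$. The Jacobian of this drift has norm at most $\varrho\sup\|J\|$ and Lipschitz constant $\varrho^{3/2}\kappa$.

Take $F=0$. Detectability holds because $B$ is injective, and stabilizability holds because $R>0$. So (II) holds for small $\varrho$. Since $B$ is injective, every function of $x$ is a function of $Bx$, and case 4 applies. ∎

## References

1. P. Del Moral, A. Kurtzmann, J. Tugaut, *On the stability and the uniform propagation of chaos of a class of extended ensemble Kalman–Bucy filters*, SIAM J. Control Optim. 55 (2017), 119–155. arXiv:1606.08256.
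2. P. Del Moral, J. Tugaut, *On the stability and the uniform propagation of chaos properties of ensemble Kalman–Bucy filters*, Ann. Appl. Probab. 28 (2018), 790–850.
3. A. N. Bishop, P. Del Moral, A. Niclas, *A perturbation analysis of stochastic matrix Riccati diffusions*, arXiv:1709.05071.
4. A. N. Bishop, P. Del Moral, K. Kamatani, B. Rémillard, *On one-dimensional Riccati diffusions*, arXiv:1711.10065.
5. A. N. Bishop, P. Del Moral, *On the stability of matrix-valued Riccati diffusions*, arXiv:1808.00235.
6. A. N. Bishop, P. Del Moral, *On the mathematical theory of ensemble (linear-Gaussian) Kalman–Bucy filtering*, Math. Control Signals Systems 35 (2023), 835–903.
7. P. Del Moral, B. Nasri, B. Rémillard, *Fluctuations and long-time stability of multivariate ensemble Kalman filters*, arXiv:2601.17392.
8. X. Cheng, D. Sanz-Alonso, N. Waniorek, *Time-uniform accuracy of ensemble Kalman filters with localization*, arXiv:2609.23927.
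9. J. de Wiljes, S. Reich, W. Stannat, *Long-time stability and accuracy of the ensemble Kalman–Bucy filter for fully observed processes and small measurement noise*, arXiv:1612.06065.
10. T. Lange, W. Stannat, *Mean field limit of ensemble square root filters – discrete and continuous time*, arXiv:2011.10516.
11. S. Ertel, *On the mean field theory of ensemble Kalman filters for SPDEs*, arXiv:2306.16863.
12. E. Calvello, P. Monmarché, A. M. Stuart, U. Vaes, *Accuracy of the ensemble Kalman filter in the near-linear setting*, arXiv:2409.09800.
13. F. J. N. Jorgensen, R. Baptista, F. Hoffmann, Y. Marzouk, *Quantitative Wasserstein propagation of chaos for transport ensemble filters*, arXiv:2606.25346.
14. A. J. Majda, X. T. Tong, *Performance of ensemble Kalman filters in large dimensions*, arXiv:1606.09321.
15. R. Pemantle, J. S. Rosenthal, *Moment conditions for a sequence with negative drift to be uniformly bounded in $L^r$*, Stochastic Process. Appl. 82 (1999), 143–155.
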